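\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Derived categories of Klyachko varieties}
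\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct symmetric full strong exceptional collections of line bundles on the smooth Klyachko varieties $X_{3,n}$, extending the known result for the generalized del Pezzo varieties $X_{2,n}$. We also prove that at most finitely many of the smooth varieties $X_{m,n}$ with $m,n\geq 4$ carry such a collection.
\end{abstract}

\maketitle

\section{Introduction}

A full strong exceptional collection on a smooth projective variety $X$ identifies $\Db(X)=\Db(\operatorname{coh}X)$ with the derived category of a finite-dimensional algebra. If $X$ is toric and the objects are line bundles, this algebra has a basis of monomials and can be written down. If the collection is also \emph{stable}, meaning that it is permuted by the automorphisms of the fan, then it descends to all twisted forms of $X$ \cite{BDM19}.

These are severe requirements. Efimov \cite{Efimov} found smooth toric Fano varieties with no full exceptional collection of line bundles at all. Nevertheless, Castravet and Tevelev \cite{CT} and, independently, Ballard, Duncan and McFaddin \cite{BDM22} met all of them on the generalized del Pezzo varieties $V_{2r}$. These varieties form the first row of a two-parameter family of toric Fano varieties, introduced by Klyachko and studied in \cite{VK}, which we now recall.

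We work over an arbitrary field $k$. Let $m,n\geq2$ be coprime, and let $M\subseteq\Z^{m\times n}$ be the lattice of matrices whose row and column sums vanish. Let $\Pi$ be the polytope of non-negative real $m\times n$ matrices with all row sums $n$ and all column sums $m$. Subtracting the all-ones matrix $\one$ places $\Pi$ in $M_\R$. The \emph{Klyachko variety} $X_{m,n}$ is the split toric variety of its normal fan $\Delta$. It is a smooth Fano variety of dimension $(m-1)(n-1)$, with one ray for each matrix position \cite{VK}. We have $X_{m,n}\cong X_{n,m}$ and $X_{2,n}\cong V_{n-1}$.

The minimal non-negative relations among the ray generators are the sums over a row or over a column. Since $m\neq n$, it follows that $\operatorname{Aut}(\Delta)=S_m\times S_n$. Lemire and Palombaro \cite{LP} have proposed extending the theorem of \cite{BDM22} to Klyachko varieties, which leads to the following question.

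\begin{question}\label{q:main}
For which $m$ and $n$ does $X_{m,n}$ admit a full strong $(S_m\times S_n)$-stable exceptional collection of line bundles?
\end{question}

We answer it for all but finitely many pairs.

\begin{notation}
Taking row and column sums identifies $\Pic(X_{m,n})=\Z^{m\times n}/M$ with the group of pairs $w=(a,b)\in\Z^m\times\Z^n$ such that $\sum a_i=\sum b_j$. We call this common sum the \emph{degree} of $w$. The anticanonical class is
\[
-K=[\one]=(n,\ldots,n;\,m,\ldots,m).
\]
We put $[n]=\{1,\ldots,n\}$ and, for $v\in\Z$, we let $n_v=n_v(w)$ be the number of $j\in[n]$ with $b_j=v$.
\end{notation}

\begin{thm}\label{thm:three}
Let $n\geq2$ be prime to $3$. Let $\sG_n$ be the set of line bundles $\O(a,b)$ on $X_{3,n}$ such that, for some $c\in\{0,1,2\}$,
\begin{enumerate}
\item every $b_j$ lies in $\{c-1,c,c+1\}$ and $\displaystyle n_{c-1}<\frac n3<n_c$, and
\item $\displaystyle \min\Big(0,\ n_{c+1}-\frac n3\Big)\leq a_i-\frac{cn}3<\frac n3-n_{c-1}$ for $i=1,2,3$.
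\end{enumerate}
Ordered by non-decreasing degree, $\sG_n$ is a full strong $(S_3\times S_n)$-stable exceptional collection. Moreover, $\Ext^{>0}(L,L'(-sK))=0$ for all $L,L'\in\sG_n$ and all $s\geq0$.
\end{thm}

This is as far as one can go, up to finitely many varieties.

\begin{thm}\label{thm:four}
There is an absolute constant $C$ with the following property. If $4\leq m<n$ are coprime and $n>C$, then $X_{m,n}$ has no full strong $(S_m\times S_n)$-stable exceptional collection of line bundles.
\end{thm}

The constant does not depend on $m$. Together with \cite{CT,BDM22}, the two theorems show that, outside a finite set of pairs, the answer to Question~\ref{q:main} is positive exactly when $\min(m,n)\leq3$. We do not decide the pairs with $4\leq m<n\leq C$, nor whether vector bundles of higher rank can be used when $m\geq4$.

Suppose a split smooth projective toric variety has a full strong stable exceptional collection of line bundles. Then each of its forms has a full strong exceptional collection of vector bundles, where exceptional objects may have any division algebra as their endomorphism ring \cite[Proposition 3.7]{BDM19}. Products are handled by \cite[Lemma 3.11]{BDM19}. We obtain the following extension of the corollary of \cite{BDM22} on centrally symmetric toric Fano varieties.

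\begin{cor}
Let $X$ be a product of projective spaces and smooth varieties $X_{m,n}$ with $m\leq3$. Then every form of $X$ has a full strong exceptional collection of vector bundles.
\end{cor}

The last assertion of Theorem~\ref{thm:three} also gives a non-commutative crepant resolution of the anticanonical cone over $X_{3,n}$; see Corollary~\ref{cor:nccr}.

Let us compare these results with recent work. Wuebben \cite{Wuebben} uses mirror symmetry to produce a stable full exceptional collection on every smooth complex toric Fano variety. Its objects are complexes, and it is not asserted to be strong. Erman, Hanlon, Liu and Zheng \cite{EHLZ} obtain a stable full strong collection of line bundles in the Cox category, which is in general larger than $\Db(X)$. Lemire and Palombaro \cite{LP} determine the primitive collections of $X_{m,n}$ for $n\equiv1\pmod m$, and announce a sequel on invariant exceptional collections of line bundles in that case. By Theorem~\ref{thm:four}, such collections cannot be both full and strong when $m\geq4$ and $n$ is large.

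For exceptionality we use the forbidden sets of Borisov and Hua \cite{BH}, as in \cite{BDM22}. For fullness we replace the windows of \cite{BDM22} by a topological criterion: a set of line bundles generates if an associated simplicial complex carries the fundamental class of $M_\R/M$. This is a toric version of an idea found in the generation criteria of Abouzaid \cite{Abouzaid} and Kuznetsov \cite{Kuznetsov}, and its proof uses a cellular complex of line bundles of the kind appearing in \cite{HHL}. We verify the criterion by shrinking a polytope one facet at a time, in the spirit of the Koszul arguments of \cite{SVdB,HLS}. Theorem~\ref{thm:four} is proved by counting the line bundles fixed by a suitable permutation.

\section{Examples}

We list the two smallest collections, giving one class $(a;b)$ from each $(S_3\times S_n)$-orbit.

\begin{ex}[Dimension 2]
The variety $X_{3,2}$ is the del Pezzo surface of degree $6$. The orbits in $\sG_2$ are those of $(0,0,0;0,0)$, $(1,1,0;1,1)$ and $(1,1,1;2,1)$. They consist of $\O$, the three conic classes, and the two pullbacks of $\O_{\mathbb P^2}(1)$. This is King's collection \cite{King}.
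\end{ex}

\begin{ex}[Dimension 6]
The first new case is $X_{3,4}$, whose fan has $96$ maximal cones. The collection $\sG_4$ has thirteen orbits, with sizes adding up to $96$.
\begin{center}
\begin{tabular}{|c|l|r||c|l|r|}
\hline
$c$ & $(a;b)$ & size & $c$ & $(a;b)$ & size\\
\hline
$0$ & $(0,0,-1;\,0,0,0,-1)$ & $12$ & $1$ & $(2,1,1;\,1,1,1,1)$ & $3$\\
$0$ & $(0,0,0;\,0,0,0,0)$ & $1$ & $1$ & $(2,2,0;\,1,1,1,1)$ & $3$\\
$0$ & $(1,0,-1;\,0,0,0,0)$ & $6$ & $1$ & $(2,2,1;\,2,1,1,1)$ & $12$\\
$0$ & $(0,0,0;\,1,0,0,-1)$ & $12$ & $1$ & $(2,2,2;\,2,2,1,1)$ & $6$\\
$0$ & $(1,0,0;\,1,0,0,0)$ & $12$ & $2$ & $(3,3,2;\,2,2,2,2)$ & $3$\\
$0$ & $(1,1,0;\,1,1,0,0)$ & $18$ & $2$ & $(3,3,3;\,3,2,2,2)$ & $4$\\
$1$ & $(1,1,1;\,1,1,1,0)$ & $4$ & & & \\
\hline
\end{tabular}
\end{center}
\end{ex}

\section{Exceptionality via forbidden sets}

Recall that line bundles $L_1,\ldots,L_r$ form a \emph{strong exceptional collection} if $\Ext^{>0}(L_i,L_j)=0$ for all $i,j$ and $\Hom(L_i,L_j)=0$ for $i>j$. A set of objects \emph{generates} $\Db(X)$ if it lies in no proper thick subcategory, and an exceptional collection which generates is \emph{full}. We identify line bundles with their classes.

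Let $X=X_{m,n}$ and $d=\dim X$. Call a rectangle $I\times J\subseteq[m]\times[n]$ \emph{large} if
\[
\frac{|I|}m+\frac{|J|}n>1.
\]
For $n\equiv1\pmod m$, the next lemma is contained in \cite{LP}.

\begin{lem}\label{lem:cones}
A set $\sigma\subseteq[m]\times[n]$ spans a cone of $\Delta$ if and only if it contains no large rectangle.
\end{lem}

\begin{proof}
The set $\sigma$ spans a cone exactly when some matrix in $\Pi$ vanishes on $\sigma$. By the max-flow min-cut theorem, this happens exactly when $n|I|\leq m(n-|J|)$ for all $I\times J\subseteq\sigma$.
\end{proof}

View $\Delta$ as a triangulated $(d-1)$-sphere with vertex set $[m]\times[n]$, and write $\Delta_N$ for the full subcomplex on a subset $N$. For an integer matrix $u$, let $N(u)$ be the set of positions of its negative entries. By \cite[Theorem 9.1.3]{CLS},
\begin{equation}\label{eq:coh}
H^r(X,\O(w))=\bigoplus_{[u]=w}\widetilde H^{r-1}(\Delta_{N(u)};k).
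\end{equation}
The empty set contributes only to $H^0$ and the full set only to $H^d$. We call $N$ \emph{forbidden} if $\widetilde H^*(\Delta_N;k)\neq0$. The following is an instance of \cite[Lemma 4.4]{Efimov}.

\begin{lem}\label{lem:forbidden}
If $N$ is forbidden, then so is its complement $N^c$, and each is a union of large rectangles.
\end{lem}

\begin{proof}
The first claim is Alexander duality. If $e\in N$ lies in no large rectangle contained in $N$, then $\Delta_N$ is a cone with apex $e$ by Lemma~\ref{lem:cones}, so $N$ is not forbidden.
\end{proof}

For the rest of this section $m=3$. Let $\Theta=\{t\in[0,1]^n\mid\sum t_j=n/3\}$. For $w=(a,b)$, define
\[
f_i(w)=\max_{t\in\Theta}\,(a_i-t\cdot b),\qquad g_i(w)=f_i(-w).
\]
These functions are subadditive and invariant under translation by $K$. Since $3\nmid n$, there is a unique integer $p=p(w)$ with
\[
\#\{j\mid b_j<p\}<\frac n3<\#\{j\mid b_j\leq p\}.
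\]
We call it the \emph{level} of $w$, and we put $q(w)=-p(-w)$. Adding an effective class does not decrease the level, and $p(w-K)=p(w)+3$.

For $c\in\Z$ and $t\in\Theta$ we have $a_i-t\cdot b=a_i-cn/3+\sum_jt_j(c-b_j)$. Writing $x_+=\max(x,0)$, we deduce
\begin{align}
f_i(w)&\leq a_i-\frac{cn}3+\sum_j(c-b_j)_+, &&\text{with equality for }c=p(w),\label{eq:f}\\
g_i(w)&\leq -a_i+\frac{cn}3+\sum_j(b_j-c)_+, &&\text{with equality for }c=q(w).\label{eq:g}
\end{align}
We also see that $t$ attains the maximum defining $f_i(w)$ if and only if
\begin{equation}\label{eq:opt}
t_j=1\text{ whenever }b_j<p(w),\qquad t_j=0\text{ whenever }b_j>p(w).
\end{equation}

Under condition (1) of Theorem~\ref{thm:three} we have $p(w)=c$, while $q(w)$ is $c$ or $c+1$ according as $n_{c+1}<n/3$ or $n_{c+1}>n/3$. Condition (2) therefore says that
\begin{equation}\label{eq:target}
f_i(w)<\frac n3\quad\text{and}\quad g_i(w)\leq\frac n3\qquad(i=1,2,3).
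\end{equation}

\begin{lem}\label{lem:vanish}
Let $w=(a,b)$, and suppose $H^r(X_{3,n},\O(w))\neq0$ for some $0<r<d$. Then one of the following holds:
\begin{enumerate}
\item $f_i(w)\geq2n/3$ or $g_i(w)\geq2n/3$ for some $i$;
\item every $b_j$ is either at least $0$ or at most $-3$, and both possibilities occur.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $u$ of class $w$ such that $N=N(u)$ is forbidden, non-empty and proper. If every column of $u$ has $0$ or $3$ negative entries, then (2) holds.

Suppose some column $j_0$ has exactly two negative entries, say in rows $2$ and $3$. Put
\[
J=\{j\mid u_{1j}<0\},\qquad J'=\{j\mid u_{2j}<0\text{ and }u_{3j}<0\}.
\]
We apply Lemma~\ref{lem:forbidden} three times. A large rectangle in $N^c$ through $(1,j_0)$ has only one row, so $|J|<n/3$. A large rectangle in $N$ meeting row $1$ then has fewer than $n/3$ columns, hence three rows, so $J\subseteq J'$. Finally, take large rectangles in $N$ through $(2,j_0)$ and $(3,j_0)$. Both avoid row $1$. Either one of them has two rows and more than $n/3$ columns, or each has more than $2n/3$ columns. In both cases $|J'|>n/3$.

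We may therefore choose $t\in\Theta$ equal to $1$ on $J$ and to $0$ outside $J'$. Then
\[
f_1(w)\geq\sum_j(1-t_j)u_{1j}-\sum_jt_j(u_{2j}+u_{3j})\geq\frac{2n}3.
\]
If instead some column has exactly one negative entry, apply this argument to $-\one-u$. That matrix has negative set $N^c$ and class $K-w$, so $g_i(w)\geq2n/3$ for some $i$.
\end{proof}

\begin{prop}\label{prop:exc}
All assertions of Theorem~\ref{thm:three} other than fullness hold.
\end{prop}

\begin{proof}
Stability is clear. Let $w=(a,b)$ and $w'=(a',b')$ be members of $\sG_n$, of levels $c$ and $c'$. Put $v=w-w'-sK$ with $s\in\Z$. By \eqref{eq:target},
\[
f_i(v)\leq f_i(w)+g_i(w')<\frac{2n}3,\qquad g_i(v)\leq g_i(w)+f_i(w')<\frac{2n}3.
\]
Suppose $v$ satisfies (2) of Lemma~\ref{lem:vanish}. Then the numbers $(b_j-c)-(b'_j-c')$, which lie in $[-2,2]$, omit two consecutive integers and take values on both sides of them. The omitted pair is $\{-1,0\}$ or $\{0,1\}$, and after exchanging $w$ and $w'$ we may assume it is the former. Now $b_j=c$ forces $b'_j=c'-1$. This contradicts $n_{c'-1}(w')<n/3<n_c(w)$. Hence
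\begin{equation}\label{eq:mcm}
H^r(X,\O(w-w'-sK))=0\qquad\text{for }0<r<d\text{ and all }s\in\Z.
\end{equation}

If $H^d(X,\O(v))\neq0$, then $w'+(s+1)K-w$ is effective by Serre duality. Comparing levels gives $c'-3(s+1)\geq c$, which is impossible for $s\geq0$. Finally, a non-zero effective class has positive degree, so the ordering by degree is exceptional.
\end{proof}

\section{Generation via cycles}

In this section $X$ is any split smooth projective toric variety of dimension $d\geq1$, with torus $T$ and set of rays $\Delta(1)$. We use the exact sequence
\[
0\to M\to\Z^{\Delta(1)}\to\Pic(X)\to0.
\]
For $F\subseteq\Delta(1)$, let $D_F$ be the class of the sum of the corresponding prime divisors. The all-ones vector $\one$ has class $-K$. We order $\Z^{\Delta(1)}$ componentwise.

The hyperplanes $y_e-y_{e'}\in\Z$ cut $\R^{\Delta(1)}/\R\one$ into simplices. Let $\cA$ be this triangulation, the affine Coxeter complex of type $A$. Its vertex set is $\Z^{\Delta(1)}/\Z\one$, and its simplices are the images of the chains
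\begin{equation}\label{eq:chain}
u_0<u_1<\cdots<u_r<u_0+\one.
\end{equation}
The lattice $M$ acts freely on $\cA$ by translations. Put $V=\Pic(X)_\R/\R K$. The projection $\pi\colon\cA/M\to V$ is a trivial bundle with fiber $M_\R/M$, so $H_d(\cA/M;k)=k$.

\begin{defn}
Let $\Lambda\subseteq\Pic(X)$ satisfy $\Lambda+K=\Lambda$, and let $\cA_\Lambda\subseteq\cA$ be the full subcomplex on the vertices with class in $\Lambda$. We call $\Lambda$ \emph{essential} if the map
\[
H_d(\cA_\Lambda/M;k)\to H_d(\cA/M;k)
\]
is non-zero.
\end{defn}

If $\Lambda$ is essential, then so are $-\Lambda$ and every $K$-periodic set containing $\Lambda$.

\begin{prop}\label{prop:criterion}
Let $p\colon\Pic(X)\to\Z$ be a function which does not decrease when an effective class is added. Suppose there is $\ell>0$ with $p(w-K)=p(w)+\ell$ for all $w$. If $\Lambda$ is essential, then the line bundles in
\[
\Lambda_0=\{w\in\Lambda\mid0\leq p(w)<\ell\}
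\]
generate $\Db(X)$.
\end{prop}

\begin{proof}
Choose a cellular $d$-cycle $z$ in $\cA_\Lambda/M$ which is non-zero in $H_d(\cA/M;k)$. Shrinking $\Lambda$, we may assume $\Lambda_0$ is finite.

Each vertex of $\cA_\Lambda$ has a unique lift to $\Z^{\Delta(1)}$ with class in $\Lambda_0$. The set of all lifts of the vertices of a simplex is totally ordered, and $p$ is monotone on it. So the distinguished lifts form a chain \eqref{eq:chain}. We represent and orient each simplex by this chain.

Write $\O(u)$ for the line bundle of the class of $u$, defined through the Cox ring, and $x^u$ for the Laurent monomial with exponent $u$. On $X\times X$, set
\[
\mathcal C^{-r}=\bigoplus\O(u_0)\boxtimes\O(-u_r),
\]
where the sum runs over the $M$-orbits of $r$-simplices of $\cA_\Lambda$. The differential is the alternating sum of the following face maps. Omitting $u_0$ is multiplication by $x^{u_1-u_0}\otimes1$. Omitting $u_r$ is multiplication by $1\otimes x^{u_r-u_{r-1}}$. Omitting any other vertex is the identity. Restriction to the diagonal $\delta\colon X\to X\times X$ gives a map of complexes $\varepsilon\colon\mathcal C\to\delta_*\O_X$. We claim that $\varepsilon$ has a right inverse in the derived category.

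Grothendieck duality for $\delta$ gives an isomorphism
\[
\Hom(\delta_*\O_X,\mathcal F)\cong\mathbb H^{-d}\big(X,L\delta^*\mathcal F\otimes\O(-K)\big),
\]
natural in $\mathcal F\in\Db(X\times X)$. The summand of $\delta^*\mathcal C^{-r}\otimes\O(-K)$ indexed by \eqref{eq:chain} has the global section $x^{u_0+\one-u_r}$, and the face maps respect these sections. Thus $z$ defines a closed global section of $\delta^*\mathcal C^{-d}\otimes\O(-K)$, and hence a morphism $\zeta\colon\delta_*\O_X\to\mathcal C$. The composite $\varepsilon\zeta$ is a scalar. To show that it is non-zero, we restrict the corresponding hypercohomology class to $T$.

Over $T\times T$, the monomials $x^{u_0}\otimes x^{-u_r}$ trivialize the summands of $\mathcal C$. They identify it with
\[
C_\bullet(\cA_\Lambda;k)\otimes_{k[M]}k[T\times T],
\]
where $C_\bullet$ denotes simplicial chains and $\mu\in M$ acts on the second factor by $x^\mu\otimes x^{-\mu}$. Since $\cA$ is contractible and $k[T\times T]$ is flat over $k[M]$, the complex $C_\bullet(\cA;k)\otimes_{k[M]}k[T\times T]$ is a free resolution of the diagonal $k[T]$. The map $\varepsilon$ is represented by the inclusion into this resolution. So over $T$, the map induced by $L\delta^*\varepsilon$ in degree $-d$ is
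\[
H_d(\cA_\Lambda/M;k)\otimes k[T]\to H_d(\cA/M;k)\otimes k[T].
\]
When $\O(-K)$ is trivialized by $x^{\one}$, our section becomes $z\otimes1$, whose image is non-zero. This proves the claim.

Every $F\in\Db(X)$ is therefore a direct summand of its Fourier--Mukai transform with kernel $\mathcal C$. That transform is an iterated extension of shifts of the objects $\O(u_0)\otimes R\Gamma(X,F\otimes\O(-u_r))$, and the class of $u_0$ lies in $\Lambda_0$.
\end{proof}

The next lemma supplies essential sets, and the one after it allows us to shrink them.

\begin{lem}\label{lem:convex}
Let $Z\subseteq V$ be compact and convex. Suppose the image in $V$ of each simplex of $\cA$ lies in some translate of $Z$. Then the set $\Lambda$ of classes whose image lies in $Z$ is essential.
\end{lem}

\begin{proof}
Fix an inner product on $V$, and let $\nu\colon V\to Z$ be the nearest point map. Let $\phi\colon\cA/M\to V$ be affine on simplices and given on vertices by $\phi(u)=\pi(u)-\nu(\pi(u))$.

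Consider a simplex with image in $v+Z$ and with no vertex in $\cA_\Lambda$. For each of its vertices $u$, the point $\pi(u)-v$ lies in $Z$. Convexity gives $\langle\phi(u),\pi(u)-v-\nu(\pi(u))\rangle\leq0$, that is,
\[
\langle\phi(u),v\rangle\geq|\phi(u)|^2>0.
\]
Thus $\phi$ has no zero on $\cA_{\Lambda^c}/M$.

Since $\phi-\pi$ is bounded, $\phi$ is proper and properly homotopic to $\pi$. The fiber of $\phi$ over a general point near $0$ is therefore an oriented $d$-cycle which is homologous to a fiber of $\pi$ and misses $\cA_{\Lambda^c}/M$. The complement of $\cA_{\Lambda^c}/M$ deformation retracts onto $\cA_\Lambda/M$.
\end{proof}

To \emph{delete} a class $w$ from $\Lambda$ will always mean to remove the whole coset $w+\Z K$. For $w\in\Lambda$, define two posets, ordered by inclusion:
\[
P^\pm(w,\Lambda)=\{F\mid\varnothing\neq F\subsetneq\Delta(1),\ w\pm D_F\in\Lambda\}.
\]

\begin{lem}\label{lem:delete}
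Let $\Lambda$ be essential, let $w\in\Lambda$, and let $P$ be either of the posets $P^\pm(w,\Lambda)$. If $P$ is contractible, then $\Lambda$ remains essential after $w$ is deleted. This applies in particular if some non-empty $E\subsetneq\Delta(1)$ has the following properties:
\begin{enumerate}
\item[(a)] every non-empty subset of $E$ belongs to $P$;
\item[(b)] every member of $P$ meets $E$.
\end{enumerate}
\end{lem}

\begin{proof}
The deleted vertices form one free $M$-orbit. No two of them are adjacent: for $\varnothing\neq F\subsetneq\Delta(1)$, the degree of $D_F$ with respect to an ample class lies strictly between $0$ and that of $-K$. The link of each deleted vertex in $\cA_\Lambda$ is the order complex of $P$. If it is contractible, the deletion does not change the homology of $\cA_\Lambda/M$. Under (a) and (b), the inclusions $F\supseteq F\cap E\subseteq E$ contract $P$.
\end{proof}

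\section{Application of cycles to Klyachko varieties}

We return to $X_{3,n}$. The plan is to find an essential set on which the $f_i$ and $g_i$ are bounded, and then to lower the bounds until we reach \eqref{eq:target}.

\begin{defn}
A class $w=(a,b)$ of level $c$ has
\begin{itemize}
\item \emph{type A} if every $b_j$ lies in $\{c-1,c,c+1\}$ and $n_{c-1},n_{c+1}<n/3$;
\item \emph{type B} if every $b_j$ lies in $\{c-1,c,c+1,c+2\}$ and $n_c,n_{c+1}>n/3$.
\end{itemize}
A class of type B is \emph{low} if $n_{c+2}=0$ and \emph{high} if $n_{c-1}=0$; it may be both. Let $\cB$ be the set of classes of type A or B. For $\rho,\sigma\in(\frac13\Z)^3$, put
\[
\Lambda(\rho,\sigma)=\{w\in\cB\mid f_i(w)\leq\rho_i\text{ and }g_i(w)\leq\sigma_i\text{ for }i=1,2,3\}.
\]
\end{defn}

We have $q(w)=c$ in type A and $q(w)=c+1$ in type B. The set $\Lambda(\rho,\sigma)$ is finite modulo $K$, and $-\Lambda(\rho,\sigma)=\Lambda(\sigma,\rho)$. Negation exchanges low and high classes. Note also that
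\begin{equation}\label{eq:middle}
\text{if every $b_j$ lies in $\{v-1,v,v+1\}$ and $n_v>n/3$, then $w\in\cB$.}
\end{equation}
Indeed, such a class is of type A and level $v$, or low of type B and level $v$, or high of type B and level $v-1$.

\begin{lem}\label{lem:start}
If all $\rho_i$ and $\sigma_i$ are large enough, then $\Lambda(\rho,\sigma)$ is essential.
\end{lem}

\begin{proof}
Let $\bar a$ and $\bar b$ be obtained from $a$ and $b$ by subtracting their means. These are coordinates on $V$, and
\[
\bar b=\frac1n\sum_{j<l}(b_j-b_l)(e_j-e_l),
\]
where the $e_j$ are the standard basis vectors. Two members of a chain \eqref{eq:chain} differ by a $0$--$1$ matrix with three rows. So on any simplex, $b_j-b_l$ ranges over an interval of length at most $3$. Lemma~\ref{lem:convex} therefore applies to the product of a large ball in the $\bar a$-plane with the zonotope
\[
Z'=\frac3n\sum_{j<l}\left[-\tfrac12,\tfrac12\right](e_j-e_l).
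\]
The resulting essential set is finite modulo $K$. It remains to show that $\bar b\in Z'$ implies $w\in\cB$.

For $\bar b\in Z'$ and $J\subseteq[n]$ we have $|\sum_{j\in J}\bar b_j|\leq\frac3{2n}|J|(n-|J|)$. Singletons give $|\bar b_j|<3/2$, so $\max b-\min b\leq2$. If this difference is at most $1$, apply \eqref{eq:middle} to a most frequent value $v$. Otherwise let the extreme values be $v\pm1$. Taking $J=\{j\mid b_j=v+1\}$ gives
\[
1-\frac{n_{v+1}-n_{v-1}}n\leq\frac32\Big(1-\frac{n_{v+1}}n\Big),
\]
which simplifies to $n_{v-1}\leq n_v$. Likewise $n_{v+1}\leq n_v$. Since $3\nmid n$, we get $n_v>n/3$, and \eqref{eq:middle} applies.
\end{proof}

\begin{lem}\label{lem:column}
Fix $c\in\Z$. Let $\Lambda\subseteq\Lambda(\rho,\sigma)$ be an essential set containing all classes of type B and level $c$ in $\Lambda(\rho,\sigma)$. Then $\Lambda$ remains essential after deleting those among them which are not low. The same holds with ``high'' in place of ``low''.
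\end{lem}

\begin{proof}
By negation it suffices to prove the first statement. For $j=1,\ldots,n$ in turn, we delete the remaining classes of type B and level $c$ with $b_j=c+2$, in order of increasing degree. Let $w$ be the next class to be deleted. We check (a) and (b) of Lemma~\ref{lem:delete} for $P^-$, with $E=[3]\times\{j\}$.

Let $\varnothing\neq F\subseteq E$. Then $w-D_F$ has type B and level $c$. In \eqref{eq:f}, the term $(c-b_j)_+$ increases only if $F=E$; it then increases by $1$, and every $a_i$ drops by $1$. In \eqref{eq:g}, taken at $c+1$, the term $(b_j-c-1)_+$ drops by $1$ and $-a_i$ increases by at most $1$. So $w-D_F\in\Lambda(\rho,\sigma)$. It has not been deleted, since its first $j$ column sums are at most $c+1$. This proves (a).

Suppose $F\neq\varnothing$ misses $E$ and $w-D_F\in\cB$. This class has level at most $c$, and its $j$-th column sum is $c+2$. So it has type B and level $c$. Its degree is smaller than that of $w$, so it is no longer in our set. This proves (b).
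\end{proof}

The following is the main step.

\begin{prop}\label{prop:shrink}
Suppose $\Lambda(\rho,\sigma)$ is essential and
\[
\rho_1\geq\max\Big(\frac n3,\sigma_2,\sigma_3\Big),\qquad\sigma_1\geq\frac n3,\qquad\rho_2,\rho_3\geq\rho_1-\frac13.
\]
Then it remains essential when $\rho_1$ is replaced by $\rho_1-\frac13$.
\end{prop}

\begin{proof}
By \eqref{eq:f} and \eqref{eq:g}, the numbers $3f_i(w)$ and $3g_i(w)$ are integers, and
\begin{equation}\label{eq:cong}
3f_i(w)\equiv-p(w)n,\qquad3g_i(w)\equiv q(w)n\pmod3.
\end{equation}
Call $w\in\Lambda(\rho,\sigma)$ \emph{extremal} if $f_1(w)=\rho_1$. We must delete all extremal classes. Throughout the proof, $\{i,l\}=\{2,3\}$.

Let $w$ be extremal. We claim that a class $w'\in\cB$ lies in $\Lambda(\rho,\sigma)$ provided that, for $i=2,3$,
\begin{equation}\label{eq:test}
\begin{aligned}
f_1(w')&\leq\rho_1,&\qquad f_i(w')&\leq\frac n3+g_l(w)-\rho_1,\\
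g_1(w')&\leq\frac{2n}3-\rho_1,&\qquad g_i(w')&\leq g_i(w).
\end{aligned}
\end{equation}
Only the bound on $f_i$ needs comment. We have $f_i(w')\leq n/3\leq\rho_1$. The equality $f_i(w')=\rho_1$ would force $f_1(w)=g_l(w)=n/3$, and then \eqref{eq:cong} would give $q(w)-p(w)\equiv2\pmod3$. This is impossible in $\cB$. So $f_i(w')\leq\rho_1-\frac13\leq\rho_i$, as claimed.

By \eqref{eq:cong}, all extremal classes have the same level modulo $3$. Up to translation by $K$ they therefore have a common level $c$. We change coordinates by subtracting $cn/3$ from every $a_i$ and $c$ from every $b_j$. This preserves $f_i$, $g_i$, the relation $\sum a_i=\sum b_j$ and the formulas \eqref{eq:f}--\eqref{eq:opt}, and it makes the common level $0$. For the class $w=(a,b)$ being deleted, we write $J_v=\{j\mid b_j=v\}$.

\medskip
\noindent\emph{Step 1: extremal classes of type A.}
Using Lemma~\ref{lem:column}, first delete the classes of type B and level $-1$ which are not low. Then delete the extremal classes of type A in increasing lexicographic order of $(n_1,n_{-1})$. Let $w$ be the next one, let $\Lambda$ be the current set, and put $P=P^-(w,\Lambda)$. We show that $P$ is contractible.

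We have $\rho_1=a_1+n_{-1}$, $g_l(w)=n_1-a_l$ and $a_1+a_2+a_3=n_1-n_{-1}$. Hence $g_l(w)-\rho_1=a_i$. Put
\[
E=\{1\}\times(J_0\cup J_1),\qquad E'=(\{1\}\times J_0)\cup([3]\times J_1).
\]
For $F\subseteq[3]\times[n]$, write $w'=(a',b')=w-D_F$ and
\[
\mu(F)=n_{-1}+|F\cap(\{1\}\times J_0)|.
\]
Let $Q$ consist of the sets $F$ of the following two kinds:
\begin{itemize}
\item[(i)] $\varnothing\neq F\subseteq E$ and $\mu(F)<n/3$;
\item[(ii)] $F\subseteq E'$, $\mu(F)>n/3$, and $F$ contains $(2,j)$ or $(3,j)$ for every $j\in J_1$.
\end{itemize}

\emph{We have $Q\subseteq P$.} In case (i), $w'$ has type A and level $0$. With $y=|F\cap(\{1\}\times J_1)|$, we compute
\begin{align*}
f_1(w')&=\rho_1-y,& f_i(w')&=a_i+\mu(F),\\
g_1(w')&=n_1+\mu(F)-\rho_1,& g_i(w')&=g_i(w)-y.
\end{align*}
So \eqref{eq:test} holds. If $w'$ is extremal, then $y=0$, and $w'$ has the same $n_1$ as $w$ and a larger $n_{-1}$. Thus $w'$ has not been deleted.

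In case (ii), $b'$ takes values in $\{-2,-1,0\}$, with $n_{-2}(w')\leq n_1<n/3<n_{-1}(w')$. So $w'$ has level $-1$ and is of type A or low of type B. A column with $b'_j=-2$ is contained in $F$ and has $j\in J_1$. Therefore \eqref{eq:f} at $c=-1$ gives
\[
f_1(w')\leq\rho_1-\mu(F)+\frac n3<\rho_1,\qquad f_i(w')\leq a_i+\frac n3.
\]
Next, \eqref{eq:g} at $c=0$ gives $g_i(w')\leq-a_i+n_1=g_i(w)$. Finally, the conditions $(1,j)\in F$ and $b'_j=0$ exclude each other, and neither holds for $j\in J_{-1}$. So \eqref{eq:g} at $c=-1$ gives
\[
g_1(w')\leq-a_1'-\frac n3+n_0(w')\leq-a_1-\frac n3+(n-n_{-1})=\frac{2n}3-\rho_1.
\]
Again \eqref{eq:test} holds, and $w'\in\Lambda$.

\emph{Every $F\in P$ meets $E$.} Suppose not. Let $t\in\Theta$ be $1$ on $J_{-1}$, $0$ on $J_1$, and constant on $J_0$. This constant lies strictly between $0$ and $1$. We have
\[
\rho_1\geq f_1(w')\geq a'_1-t\cdot b'=\rho_1+\sum_{(r,j)\in F,\ r\neq1}t_j.
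\]
So $w'$ is extremal, $t$ attains the maximum defining $f_1(w')$, and $F$ avoids the columns in $J_0$. By \eqref{eq:opt}, $w'$ has level $0$. Since $w'\in\cB$, all $b'_j$ are at least $-1$, so $F$ avoids the columns in $J_{-1}$ as well. Thus $n_1(w')<n_1$, and $w'$ is an extremal class of type A which has already been deleted. This is a contradiction.

\emph{The poset $P$ is contractible.} The poset $Q$ has the greatest element $E'$, so it is contractible. By Quillen's fiber lemma \cite[Proposition 1.6]{Quillen}, the inclusion $Q\subseteq P$ is a homotopy equivalence provided that $Q_F=\{G\in Q\mid G\subseteq F\}$ is contractible for every $F\in P$.

If $\mu(F)<n/3$, then $Q_F$ has the greatest element $F\cap E$. Suppose $\mu(F)>n/3$. Then $w'$ has level at most $-1$. The only classes in $\cB$ of such a level with a positive column sum are those of type B and level $-1$ which are not low, and these were deleted. So $F$ meets every column in $J_1$. If $F$ contains $(2,j)$ or $(3,j)$ for every $j\in J_1$, then $Q_F$ has the greatest element $F\cap E'$. Otherwise $F$ meets some column $j\in J_1$ in $(1,j)$ alone. All members of $Q_F$ are then of kind (i), and the inclusions
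\[
G\subseteq G\cup\{(1,j)\}\supseteq\{(1,j)\}
\]
contract $Q_F$. By Lemma~\ref{lem:delete}, we may delete $w$.

\medskip
\noindent\emph{Step 2: extremal classes of type B.}
Put back the classes of level $-1$ removed at the start of Step 1. Using Lemma~\ref{lem:column}, delete the classes of type B and level $0$ which are not high. Then delete the remaining extremal classes in order of decreasing $n_0$ and, for equal $n_0$, of decreasing degree.

Let $w$ be the next one. Its column sums lie in $\{0,1,2\}$. We have $\rho_1=a_1$, $g_l(w)=-a_l+n/3+n_2$ and $a_1+a_2+a_3=n_1+2n_2$. Hence
\[
\frac n3+g_l(w)-\rho_1=a_i+n_0-\frac n3.
\]
We check (a) and (b) of Lemma~\ref{lem:delete} for $P^+$, with $E=\{2,3\}\times J_0$. Write $w'=(a',b')=w+D_F$.

Let $\varnothing\neq F\subseteq E$. Then $b'$ takes values in $\{0,1,2\}$ and $n_1(w')>n/3$, so $w'\in\cB$ by \eqref{eq:middle}. Formula \eqref{eq:f} at $c=0$ and formula \eqref{eq:g} at $c=2$ give
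\[
f_1(w')\leq\rho_1,\qquad g_1(w')\leq\frac{2n}3-\rho_1.
\]
Each column met by $F$ lowers $n_0$ by $1$ and raises $a_i$ by at most $1$. Each column which raises $n_2$ also raises $a_i$. So the two formulas at $c=1$ give
\[
f_i(w')\leq a_i+n_0-\frac n3,\qquad g_i(w')\leq g_i(w).
\]
Thus \eqref{eq:test} holds. The class $w'$ either has level $1$, or is high of type B and level $0$ with $n_0(w')<n_0$. So it has not been deleted, which proves (a).

Now suppose $F\in P^+$ misses $E$. Let $t\in\Theta$ be constant on $J_0$ and zero elsewhere, so that all $t_j<1$. Then
\[
\rho_1\geq f_1(w')\geq a_1'-t\cdot b'=\rho_1+\sum_{(1,j)\in F}(1-t_j).
\]
So $F$ misses row $1$, and hence avoids the columns in $J_0$. It follows that $w'$ is extremal of level $0$, with the same $n_0$ as $w$ and larger degree. It has already been deleted, in Step 1 or in this step. This contradiction proves (b).
\end{proof}

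\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Proposition~\ref{prop:exc}, only fullness remains. By Lemma~\ref{lem:start}, the set $\Lambda(\rho,\sigma)$ is essential when all six bounds equal some large $r\in\frac13\Z$.

Suppose $r>n/3$. Applying Proposition~\ref{prop:shrink} to each row in turn lowers $\rho_1,\rho_2,\rho_3$ to $r-\frac13$. Applying it to the negated set then does the same for $\sigma_1,\sigma_2,\sigma_3$. We repeat this until $r=n/3$, and then lower the $\rho_i$ once more. This shows that the set of $w\in\cB$ satisfying \eqref{eq:target} is essential.

By Lemma~\ref{lem:column} with $c=0,1,2$, we may delete all classes of type B which are not low. The remaining classes of level $0$, $1$ or $2$ are exactly the members of $\sG_n$. They generate $\Db(X_{3,n})$ by Proposition~\ref{prop:criterion}.
\end{proof}

\begin{cor}\label{cor:nccr}
Let $R=\bigoplus_sH^0(X_{3,n},\O(-sK))$, and let $\mathcal T$ be the direct sum of the members of $\sG_n$. Then $A=\bigoplus_{s\in\Z}\Hom(\mathcal T,\mathcal T(-sK))$ is a non-commutative crepant resolution of $R$. That is, $A$ is the endomorphism ring of a reflexive $R$-module, is maximal Cohen--Macaulay over $R$, and has finite global dimension.
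\end{cor}

\begin{proof}
The module is $\bigoplus_sH^0(\mathcal T(-sK))$, and $A$ is maximal Cohen--Macaulay by \eqref{eq:mcm}. Comparing levels shows that $A$ vanishes in negative degrees. So $A$ is the endomorphism ring of the pullback of $\mathcal T$ to the total space of $\O(K)$. By Theorem~\ref{thm:three}, this pullback is a tilting bundle. The total space is smooth, and projective over $\operatorname{Spec}R$, so $A$ has finite global dimension.
\end{proof}

\section{Non-existence via characters}

We now prove Theorem~\ref{thm:four}. Let $4\leq m<n$ be coprime with $n\geq400$, and suppose $\sE$ is a full strong stable exceptional collection of line bundles on $X=X_{m,n}$. We must bound $n$. All implied constants in this section are absolute, and the subscripts on $m$, $n$, $I$ and $J$ now refer to blocks of rows and columns.

We first choose integers $m_1$ and $h$ with
\begin{equation}\label{eq:choice}
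\frac m{100}\leq m_1\leq\frac m4,\qquad hn\equiv m_1\pmod m,\qquad\frac m{100}\leq|h|\leq\frac m2.
\end{equation}
This is possible. There are at least $m/7$ integers $m_1$ in $[1,m/4]$, and they give distinct non-zero residues $h$. Fewer than $3m/100$ of them violate one of the two lower bounds.

Put $m_2=m-m_1$, $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Choose partitions $[m]=I_1\sqcup I_2$ and $[n]=J_1\sqcup J_2$ into blocks of these sizes. Let $\sE'$ be the set of $w=(a,b)\in\sE$ such that $a$ and $b$ are constant on the blocks. For such $w$, put
\[
\alpha(w)=a|_{I_1}-a|_{I_2},\qquad\beta(w)=b|_{J_1}-b|_{J_2}.
\]
Since $m$ and $n$ are coprime, the pair $(\alpha,\beta)$ determines $w$ modulo $K$. Positive multiples of $K$ have non-zero top cohomology, so $(\alpha,\beta)$ is injective on $\sE'$.

We begin by counting $\sE'$. The trace formula used below is standard; compare \cite{Stembridge}.

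\begin{lem}\label{lem:count}
The set $\sE'$ has $m_2n$ elements, and exactly $n$ of them have $\beta=0$.
\end{lem}

\begin{proof}
Let $g\in S_m\times S_n$. Since $\sE$ is a stable basis of $K_0(X)$, the number of its members fixed by $g$ is the trace of $g$ on $K_0(X)_\Q$. This representation is isomorphic to the rational Chow ring, which is the quotient of the Stanley--Reisner ring of $\Delta$ by a regular sequence of linear forms spanning $M_\Q$. Counting fixed monomials shows that the graded trace on the Chow ring is
\[
\det(1-tg\mid M)\sum_\sigma\prod_{o\subseteq\sigma}\frac{t^{|o|}}{1-t^{|o|}}=\frac{\kappa(t)}{\det(1-tg\mid\Pic X)},
\]
where
\[
\kappa(t)=\sum_\sigma\prod_{o\subseteq\sigma}t^{|o|}\prod_{o\not\subseteq\sigma}(1-t^{|o|}).
\]
Here $\sigma$ runs over the $g$-stable sets spanning a cone, and $o$ over the orbits of $g$ on $[m]\times[n]$. For $0<t<1$, choose each orbit $o$ independently with probability $t^{|o|}$. Then $\kappa(t)$ is the probability that the union of the chosen orbits spans a cone.

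Call the product of a row cycle and a column cycle of $g$ a \emph{box}. A $g$-stable set $\sigma$ spans a cone as soon as the union of the boxes contained in $\sigma$ does. To see this, take a matrix in $\Pi$ vanishing on that union. In every other box, spread the sum of the entries evenly over one orbit disjoint from $\sigma$. An orbit meets all rows of its box equally often, and likewise all columns. So the new matrix lies in $\Pi$, and it vanishes on $\sigma$.

Take $g$ with cycles $I_1,I_2,J_1,J_2$. The minimal large rectangles which are unions of boxes are $I_1\times[n]$, $I_2\times J_1$ and $I_2\times J_2$. They are disjoint, so by Lemma~\ref{lem:cones} the graded trace is
\[
\frac{(1-t)(1-t^{m_1n})(1-t^{m_2n_1})(1-t^{m_2n_2})}{(1-t^{m_1})(1-t^{m_2})(1-t^{n_1})(1-t^{n_2})}.
\]
Its value at $t=1$ is $m_2n$. For $g$ with cycles $I_1,I_2,[n]$, we get in the same way
\[
\frac{(1-t)(1-t^{m_1n})(1-t^{m_2n})}{(1-t^{m_1})(1-t^{m_2})(1-t^n)},
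\]
whose value at $t=1$ is $n$.
\end{proof}

To bound $\sE'$ from above we use one family of forbidden sets. For non-empty $I\subseteq[m]$, put
\[
s(I)=\Big\lfloor\frac{(m-|I|)n}m\Big\rfloor+1.
\]
If $|J|=s(I)$, then $I\times J$ is large and, since $m<n$, no proper subrectangle is large. So $\Delta_{I\times J}$ is the boundary of a simplex of positive dimension. As $\sE$ is strong, \eqref{eq:coh} shows that
\begin{equation}\label{eq:no}
\text{if $[u]$ is a difference of members of $\sE$ and $|J|=s(I)$, then $N(u)\neq I\times J$.}
\end{equation}

\begin{lem}\label{lem:beta}
Every $w\in\sE'$ has $|\beta|\leq m/2$. If $m=4$ and $|\beta|=2$, then $|\alpha|\leq1$.
\end{lem}

\begin{proof}
Suppose $|\beta|>m/2$, and take $I$ with $\lfloor m/2\rfloor+1$ elements. Then $(m-|I|)n/m<(n-1)/2$, so $s=s(I)\leq n_1$. Let $g$ exchange $s$ columns of $J_1$ with $s$ columns of $J_2$. Choose a non-negative integer column vector $v$ with support $I$ and sum $|\beta|$. The class $w-gw$ is represented by a matrix with $s$ columns equal to $-v$, another $s$ equal to $v$, and the rest zero. This contradicts \eqref{eq:no}.

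Now let $m=4$, $|\beta|=2$ and $|\alpha|\geq2$. Then $n=2n_1+1$. Let $g$ exchange the row $I_1$ with another row, and exchange $J_1$ with $n_1$ columns of $J_2$. After renumbering, $w-gw$ has row sums $(|\alpha|,0,0,-|\alpha|)$. It is represented by the matrix with $n_1$ columns $(0,0,-1,-1)$, with $n_1-1$ columns $(0,0,1,1)$, and with the two further columns $(0,0,2,0)$ and $(|\alpha|,0,-1,1-|\alpha|)$. Since $s(\{3,4\})=n_1+1$, this contradicts \eqref{eq:no}.
\end{proof}

\begin{lem}\label{lem:alpha}
Let $w,w'\in\sE'$ with $\beta(w')=0$. Suppose the column sums of $w-w'$ are all non-negative or all non-positive. Then
\[
|\alpha(w)-\alpha(w')|\leq n-\frac{|\beta(w)|\,n}{2m_2}+O(1).
\]
\end{lem}

\begin{proof}
Write $\pm(w-w')=(a,b)$ with $b\geq0$. Put $\delta=|\alpha(w)-\alpha(w')|$ and $\gamma=|\beta(w)|\leq m/2$, and let $\tau$ be the mean of the $b_j$. Let $I$ be a block of rows on which $a$ is smallest, and put $r=m-|I|$. Writing $a(S)$ and $b(S)$ for sums over $S$, we have
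\[
\min a=\frac{n\tau-r\delta}m,\qquad a(I^c)=\frac{rn}m\tau+\frac{m_1m_2}m\delta.
\]
By Serre duality and strongness, $(a,b)+K$ is not effective. A class with non-negative row and column sums is effective, so $\min b<m$ or $\min a<n$. In either case
\begin{equation}\label{eq:maxb}
\max b\leq\frac{3m}2+\frac{m\delta}n.
\end{equation}

Let $J$ consist of $s=s(I)$ columns on which $b$ is smallest. We claim that
\begin{equation}\label{eq:key}
a(I^c)<b(J)+|I|s.
\end{equation}
Otherwise there are real numbers $y_j\geq b_j+|I|$, for $j\in J$, with sum $a(I^c)$. Put $y_j=0$ for $j\notin J$. In column $j$, distribute $y_j$ evenly over the rows in $I^c$ and $b_j-y_j$ evenly over the rows in $I$. This gives a real matrix with row and column sums $(a,b)$, whose entries are at most $-1$ on $I\times J$ and non-negative elsewhere. The incidence matrix of a bipartite graph is totally unimodular, so there is an integer matrix with the same properties. This contradicts \eqref{eq:no}.

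Next we estimate $b(J)$. Note that $m_1n/m<n_1$ and
\[
\min b\leq\tau-\frac{n_1}n\gamma,\qquad\max b\geq\tau+\frac{n_1}n\gamma.
\]
If $r=m_1$, then $b(J)=s\min b$ and $s\leq m_1n/m+1$. If $r=m_2$, then $b(J)=n\tau-(n-s)\max b$ and $n-s\geq m_1n/m-1$. In both cases
\[
b(J)\leq\frac{rn}m\tau-\frac{m_1n_1}m\gamma+\max b.
\]
We also have $|I|s\leq m_1m_2n/m+m$. Substituting these bounds and \eqref{eq:maxb} into \eqref{eq:key} gives
\[
\delta<n-\frac{n_1\gamma}{m_2}+\frac{m^2}{m_1m_2}\Big(\frac52+\frac\delta n\Big).
\]
By \eqref{eq:choice}, $m^2/(m_1m_2)\leq400/3$. Since $n\geq400$, we first deduce that $\delta<3n$, so the last term is $O(1)$. Replacing $n_1$ by $n/2$ changes the right-hand side by less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $S$ be the set of values of $\alpha$ on the members of $\sE'$ with $\beta=0$. It has $n$ elements by Lemma~\ref{lem:count}, and $\max S-\min S\leq n+O(1)$ by Lemma~\ref{lem:alpha}. So $S$ omits only $O(1)$ integers of $[\min S,\max S]$. Let $w'_x\in\sE'$ be the member with $(\alpha,\beta)=(x,0)$, and let $c_x$ be the common value of its column sums. Computing its degree in two ways gives $nc_x\equiv m_1x$, so
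\[
c_x\equiv hx\pmod m.
\]

Fix $w\in\sE'$. Call an integer $x$ \emph{bad} if $hx$ is congruent modulo $m$ to an integer lying strictly between the two column sums of $w$. If $x\in S$ is not bad, then Lemma~\ref{lem:alpha} applies to $w$ and $w'_x$.

By Lemma~\ref{lem:beta}, any two integers strictly between these column sums differ by less than $m/2$. So if $x$ and $x+1$ are both bad, the corresponding integers differ by exactly $h$. Since $|h|\geq m/100$, at most $50$ consecutive integers are bad. Hence $S$ has elements which are not bad within $O(1)$ of each of its two ends. Lemma~\ref{lem:alpha} gives
\[
\max S-n+\frac{|\beta(w)|\,n}{2m_2}-O(1)\leq\alpha(w)\leq\min S+n-\frac{|\beta(w)|\,n}{2m_2}+O(1).
\]
Since $\max S-\min S\geq n-1$, the number of members of $\sE'$ with a given value of $\beta$ is at most
\[
n\Big(1-\frac{|\beta|}{m_2}\Big)+O(1).
\]
We sum this over the values of $\beta$ allowed by Lemma~\ref{lem:beta} and compare with Lemma~\ref{lem:count}.

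If $m=4$, then $m_2=3$, and at most six members have $|\beta|=2$. So $3n\leq n+\frac43n+O(1)$, and $n$ is bounded.

If $m\geq5$, put $\ell=m_2-\lfloor m/2\rfloor$. Then
\[
m_2n\leq\sum_{|\beta|\leq m/2}n\Big(1-\frac{|\beta|}{m_2}\Big)+O(m)=m_2n-\frac{\ell(\ell-1)}{m_2}\,n+O(m).
\]
We have $\ell\geq m/4>1$, so $\ell(\ell-1)/m_2\geq\ell^2/(2m)\geq m/32$. Thus $mn=O(m)$, and $n$ is bounded by an absolute constant.
\end{proof}

\end{document}
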